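# Arbitrarily entangled photons from undriven composite emitters

Claude

*Autonomous unpublished manuscript*

## Abstract

Cascade decay can produce entangled photons without control pulses, but the reported composite-emitter designs reach only three-photon GHZ states, with fidelity and efficiency of about 90%. We show analytically that hybridization and dipole-dipole coupling impose no such limit. A three-emitter chain with resolved lines emits a GHZ state with unit fidelity and 99.5% efficiency. For every $N$, a set of $N$ inverted emitters with one hybridized pair emits an $N$-photon GHZ state with arbitrarily small error. Finally, any $N$-qubit state that can be prepared with $m$ gates is emitted, to any accuracy, by $O(m+N)$ statically coupled emitters. In both general constructions, the emission time and the required ratios of energy scales grow only polynomially.

## I. Introduction

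Quantum networks and measurement-based computers consume multiphoton entangled states, such as GHZ and cluster states. A deterministic way to make them is to excite a quantum memory repeatedly and apply gates between emissions [1–3]. This approach has produced GHZ states of more than a dozen photons [4], but it requires timed control throughout the emission.

A cascade emitter needs no control once it has been prepared, and much less is known about the states it can emit. Two dipole-coupled emitters give entangled pairs after filtering [5]. Quantum dot molecules have been proposed for entangling a spin with two photons [6] and have emitted correlated photon triplets [7]. Cascaded quantum wells are predicted to entangle the photon numbers of three modes [8].

Our starting point is the work of Wang, Analı, and Yelin [9], who coupled two-level emitters through both hybridization and the dipole-dipole interaction. Their parameter sweeps gave a three-photon GHZ state with fidelity $\mathcal F$ and efficiency $\eta$ both near 0.90, or with $\mathcal F=0.97$ at $\eta=0.70$. We know of no better figures for such a source. They also suggested that the method extends to arbitrary entangled states, but gave no construction. Can the error be removed, and which states can be reached at reasonable cost?

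We answer these questions with three explicit designs. The first uses Pauli blocking to improve the three-photon fidelity, efficiency, and line separation together. The second gives GHZ states of any size from the Hamiltonian of Ref. [9] and a fully inverted initial state. The third emits the output of any quantum circuit. The first and third designs also use hybridization of ground orbitals, an option mentioned but not used in Ref. [9].

## II. Theoretical formalism

### A. Model

We set $\hbar=1$. Each of $n$ emitters has a transition dipole $\mathbf d_i$ and two orbitals, with fermionic annihilation operators $g_i$ and $e_i$. With $\sigma_i=g_i^\dagger e_i$, the Hamiltonian is $H=H_0+V$, where

$$H_0=\sum_{ij}\big(h^e_{ij}e_i^\dagger e_j+h^g_{ij}g_i^\dagger g_j\big),\qquad V=\sum_{i<j}J_{ij}(\sigma_i+\sigma_i^\dagger)(\sigma_j+\sigma_j^\dagger),\tag{1}$$

$$J_{ij}=\frac{\mathbf d_i\cdot\mathbf d_j-3(\mathbf d_i\cdot\hat{\mathbf r}_{ij})(\mathbf d_j\cdot\hat{\mathbf r}_{ij})}{4\pi\epsilon_0\epsilon_r\,r_{ij}^3}.\tag{2}$$

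The real symmetric matrices $h^e$ and $h^g$ contain orbital energies on the diagonal and hybridization energies off it. The calculations of Ref. [9] have $h^g=0$. As there, we keep the counter-rotating terms of $V$, assume a structure much smaller than a wavelength, and take a flat photon density of states.

Emission with polarization $\mu$ is described by $L_\mu=\sqrt{\mathcal C}\sum_i d_i^\mu\sigma_i$, so that an isolated emitter decays at rate $\mathcal C|\mathbf d_i|^2$. Let $\Gamma=\sum_\mu L_\mu^\dagger L_\mu$ and $K=H-i\Gamma/2$. An initial emitter state $|\phi\rangle$ evolves into the joint emitter-field state [10]

$$|\Psi_T\rangle=W_T|\phi\rangle=\sum_{k\ge0}\sum_{\mu_1\dots\mu_k}\int_{0<t_1<\dots<t_k<T}d^kt\;e^{-iK(T-t_k)}L_{\mu_k}\cdots L_{\mu_1}e^{-iKt_1}|\phi\rangle\otimes\prod_{j}b^\dagger_{\mu_j}(t_j)|\mathrm{vac}\rangle.\tag{3}$$

Here $b_\mu^\dagger(t)$ creates a photon emitted at time $t$, and $W_T$ is an isometry.

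### B. Figures of merit

The efficiency $\eta$ is the probability of emitting into the logical space, and $\mathcal F$ is the fidelity conditioned on that event. When the lines are well resolved, $K$ can be replaced by its diagonal part in the eigenbasis of $H$. Path probabilities then obey the rate equations used in Ref. [9]. Appendix A bounds the error of this *resolved-line limit*.

Our two theorems concern the full state (3) at finite parameters. We say that a photonic state $|\psi\rangle$ is *emitted with error $\varepsilon$* if

$$\big\||\Psi_T\rangle-|\mathrm{rest}\rangle\otimes|\psi\rangle\big\|^2\le\varepsilon\tag{4}$$

for some unit vector $|\mathrm{rest}\rangle$ of the remaining degrees of freedom. This accounts for any which-path information in the wave packets. It implies $\eta\mathcal F\ge(1-\varepsilon/2)^2\ge1-\varepsilon$.

## III. Entanglement

### A. Pauli blocking for three-photon GHZ states

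Place three inverted emitters of frequency $\omega$ on a line. Take parallel dipoles at the magic angle $\arccos(1/\sqrt3)$ to the line, so that $V=0$. For $0<\alpha<\beta<\pi/2$, choose the nearest-neighbor hybridizations and dipoles

$$h^e_{12}=3B\cos\alpha,\quad h^e_{23}=3B\sin\alpha,\quad h^g_{12}=B\sin\beta,\quad h^g_{23}=-B\cos\beta,$$

$$d_3=d_1\tan\alpha/\tan\beta,\qquad d_2=d_1\sin\beta\cos\alpha-d_3\cos\beta\sin\alpha .$$

The eigenmodes are

$$e_\pm=\frac{\cos\alpha\,e_1\pm e_2+\sin\alpha\,e_3}{\sqrt2},\qquad e_0=\cos\alpha\,e_3-\sin\alpha\,e_1,$$

$$g_\pm=\frac{\sin\beta\,g_1\pm g_2-\cos\beta\,g_3}{\sqrt2},\qquad g_0=\cos\beta\,g_1+\sin\beta\,g_3,$$

with energies $\omega\pm3B$, $\omega$, $\pm B$, and $0$. Substitution gives

$$L=\sum_{\tau=\pm}\big(\sqrt{r_1}\,g_0^\dagger e_\tau+\sqrt{r_2}\,g_\tau^\dagger e_\tau-\sqrt{r_3}\,g_\tau^\dagger e_0\big),\tag{5}$$

$$r_1=\frac{\mathcal Cd_1^2\cos^2\beta}{2\cos^2\alpha},\qquad r_2=\mathcal Cd_2^2,\qquad r_3=\frac{\mathcal Cd_1^2\sin^2\alpha}{2\sin^2\beta}.$$

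Call these transitions $1_\tau$, $2_\tau$, and $3_\tau$. Their frequencies are $\omega+3\tau B$, $\omega+2\tau B$, and $\omega-\tau B$, so the minimum line separation is $\Delta E_{\min}=B$.

The six transitions are the edges of a hexagon, in the cyclic order $1_+,2_+,3_+,3_-,2_-,1_-$. Each emission empties one mode and fills another, which blocks both neighboring edges. Three photons can therefore be emitted only through a perfect matching $\{1_\tau,2_{-\tau},3_\tau\}$. Perfect matchings play a similar role in postselected down-conversion experiments [11].

The reflection $\tau\to-\tau$ exchanges the two matchings and preserves every rate, so they have identical temporal envelopes. They also have the same sign, because the operators in Eq. (5) commute and the reflection transposes two pairs of fermionic modes. In the resolved-line limit, the three frequency qubits are thus in the state $(|000\rangle+|111\rangle)/\sqrt2$, and $\mathcal F=1$.

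The cascade fails only if its first two transitions are opposite edges. With $R=r_1+r_2+r_3$, summing over the first transition gives

$$1-\eta=\frac{r_1}{R}\frac{r_3}{r_2+2r_3}+\frac{r_2^2}{R^2}+\frac{r_3}{R}\frac{r_1}{r_2+2r_1}.\tag{6}$$

This tends to zero for $r_3\ll r_2\ll r_1$. For example, take $\sin\alpha=10^{-3}$, $\sin\beta=0.1$, and $B=25$ meV, so that $d_1:d_2:d_3\approx1:0.1:0.01$.

| | $\mathcal F$ | $\eta$ | $\Delta E_{\min}$ | Largest hybridization |
|---|---|---|---|---|
| Ref. [9] | about 0.90 | about 0.90 | about 10 meV | 80 meV |
| Eq. (6) | 1 | 0.9947 | 25 meV | 75 meV |

Reference [9] counts only two time-ordered paths as successful. By that convention our efficiency is $r_1r_2/[R(r_2+2r_3)]=0.970$.

### B. Dispersive shifts for $N$-photon GHZ states

To reach any $N$, we store the choice of decay path in one long-lived electron. The dipole-dipole interaction then imprints that choice on all the other photons.

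**Theorem 1.** *For every $N\ge3$ and $0<\varepsilon<1$, there are $N$ emitters, with $h^g=0$ and a single hybridized pair, whose fully inverted state emits*

$$|\mathrm{GHZ}\rangle=\frac1{\sqrt2}\Big[\prod_{k=1}^Nb^\dagger(\tilde f_k^+)+\prod_{k=1}^Nb^\dagger(\tilde f_k^-)\Big]|\mathrm{vac}\rangle\tag{7}$$

*with error $\varepsilon$. The $2N$ normalized wave packets $\tilde f_k^\pm$ lie in disjoint frequency bins. The emission time is $T=O[N\log^2(N/\varepsilon)/(\varepsilon^2\gamma)]$, where $\gamma$ is the fastest bare decay rate. All energies in units of $\gamma$, and all ratios of dipole strengths, are polynomially bounded in $N$ and $1/\varepsilon$.*

Orient all dipoles along $z$, and place the emitters at

$$\mathbf r_1=a(1,1,1),\qquad \mathbf r_2=0,\qquad \mathbf r_j=ja(-1,-1,1)\quad(3\le j\le N).$$

We call the emitters $j\ge3$ spectators. Every pair except $(1,j)$ is at the magic angle, so the only dipole-dipole couplings are

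$$J_j\equiv J_{1j}=\frac{d_1d_j}{4\pi\epsilon_0\epsilon_ra^3}\,\frac{8j}{(3j^2+2j+3)^{5/2}}.\tag{8}$$

Emitters 1 and 2 have frequency $\omega$ and hybridization $h^e_{12}=\Delta$. Their modes $e_\pm=(e_1\pm e_2)/\sqrt2$ have energies $\omega_\pm=\omega\pm\Delta$. Spectator $j$ has frequency $\omega_j=\omega+3j\Delta$. We take $\omega=4N\Delta$, although any larger multiple of $\Delta$ also works. The bare decay rates are $\gamma$ for emitter 1, $\gamma_s$ for each spectator, and $\gamma_2$ for emitter 2, with $\gamma\gg\gamma_s\gg\gamma_2$.

The cascade has three stages.

1. A fast photon fills $g_1$. It leaves the other electron of the pair in $e_\tau$, with equal weights for $\tau=\pm$. That electron cannot use the large dipole $d_1$, because $g_1$ is now occupied.
2. The spectators decay in any order. Each couples off resonance to the transition $g_1\to e_{-\tau}$, so its frequency depends on $\tau$. In the dispersive limit its decay rate does not.
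3. The stored electron decays into $g_2$ at rate $\gamma_2/2$. Both branches end in the same state, so the emitters retain no record of $\tau$.

In the dispersive and resolved-line limits, the two branches have identical envelopes, and the probability of this sequence is

$$\eta_\infty=\frac{\gamma}{\gamma+\gamma_2+(N-2)\gamma_s}\prod_{k=1}^{N-2}\frac{k\gamma_s}{k\gamma_s+\gamma_2/2}\;\ge\;1-\frac{(N-2)\gamma_s+\gamma_2}{\gamma}-\frac{\gamma_2}{2\gamma_s}\sum_{k=1}^{N-2}\frac1k.\tag{9}$$

For $N=3$, dipoles $d_1:d_j:d_2=1:0.1:0.01$ give $\eta_\infty=0.985$. For $N=10$, the ratios $1:0.03:0.002$ give $\eta_\infty>0.986$. Three time scales suffice for every $N$, which is why the cost is polynomial. Appendix B proves the theorem at finite parameters.

### C. Arbitrarily entangled photons

Along every resolved decay path between two given levels, the line frequencies have the same sum. This restricts which states can be encoded in frequency, so we encode general states in polarization. The photons are labeled by their order of emission.

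**Theorem 2.** *Suppose that an $N$-qubit state $|\psi\rangle$ can be prepared from $|0\dots0\rangle$ with $m$ one- and two-qubit gates. For every $0<\varepsilon<1$, there is a line of $n=O(m+N)$ emitters, initially in a single Slater determinant, that emits $|\psi\rangle$ in the polarizations of $N$ photons with error $\varepsilon$. The emission time is $T=O[n/(\varepsilon\gamma)]$, where $\gamma$ is the scale of the fastest bare decay rate. All energies in units of $\gamma$, and all ratios of dipole strengths, are polynomially bounded in $n$ and $1/\varepsilon$.*

In particular, every state can be emitted, and an $N$-photon cluster state in two or three dimensions needs only $O(N)$ emitters.

Each qubit is an electron that moves along a ladder of orbital pairs, as in Ref. [12]. One excitation hops between the ladders and acts as a Feynman clock [13]. Computation under static Hamiltonians or dissipation is well established [13–16]. Our contribution is to realize it with the interactions (1) and (2) and unfiltered spontaneous emission, and to deliver the output as photons.

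**Program.** Real one-qubit gates and controlled-$Z$ (CZ) gates suffice if we add one auxiliary qubit in the state $(|0\rangle+i|1\rangle)/\sqrt2$. This is a variant of the encoding of Ref. [17]. For real rotations $R(\theta)$ of the auxiliary qubit, $\mathrm{CZ}\,R(-\theta/2)\,\mathrm{CZ}\,R(\theta/2)$ applies $\mathrm{diag}(1,e^{-i\theta})$ to the other qubit and leaves the auxiliary qubit unchanged. Every one- or two-qubit gate is therefore a product of $O(1)$ allowed gates [18].

We write the circuit as a sequence of *visits* $v=1,\dots,S$. Visit $v$ applies a real orthogonal matrix $O^v$ to one qubit and ends in one of two ways.

- A *handover* applies CZ or the identity to this qubit and a different qubit, which is visited next. We write the diagonal entries of this gate as $s^v_{\alpha\beta}=\pm1$.
- An *emission* transfers the qubit to a photon and resets it to $|0\rangle$. The next visit, if there is one, is to the same qubit.

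Identity handovers let us visit the qubits in any order. Running the circuit and then emitting its $N$ qubits thus takes $S=O(m+N)$ visits. The first visit, and each visit that follows an emission, begins with a *pump* from its own reservoir emitter.

**Orbitals.** Visit $v$ has four emitters, $\mathrm{in}(v,\alpha)$ and $\mathrm{out}(v,\alpha)$ for $\alpha=0,1$. Hence $n=4S+N$. The *upper* modes of the visit are

$$e_{v\alpha}=\frac1{\sqrt2}\Big[e_{\mathrm{in}(v,\alpha)}+\sum_\beta O^v_{\beta\alpha}\,e_{\mathrm{out}(v,\beta)}\Big].\tag{10}$$

The two combinations with the opposite relative sign are *idle*.

For consecutive visits $v,v'$ to the same qubit, we collect the ground orbitals into groups $\{\mathrm{out}(v,\alpha),\mathrm{in}(v',\alpha)\}$, one for each $\alpha$. If $v$ ends in an emission, the groups for $\alpha=0$ and $\alpha=1$ are instead $\{\mathrm{out}(v,0),\mathrm{out}(v,1),\mathrm{in}(v',0)\}$ and $\{\mathrm{in}(v',1)\}$. At the ends of a ladder, the missing emitters are omitted.

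The normalized sum over group $\alpha$ is the *lower* mode $u_\alpha$, and the orthogonal combinations are *blocked*. We write $p_i\le3$ for the size of the group that contains emitter $i$.

**Energies.** Give each pump, handover, and emission its own frequency from the list $\omega+3\Delta,\omega+6\Delta,\dots$, where $\omega=3n^2\Delta$. Each reservoir has the frequency of its pump.

The first lower level of each ladder has energy zero. Each visit rises by the frequency of the step that begins it and falls by the frequency of the step that ends it. Blocked modes have energy $-\Delta$, and idle modes have energy $\omega+\Delta$. These orthonormal modes and their energies define $h^e$ and $h^g$.

**Dipoles.** Place the emitters on the $z$ axis with spacing $a$, in order of visits. Within a visit the order is reservoir (if any), in-emitters, out-emitters. On this line, different Cartesian dipole components do not couple. Define $\Lambda=(4\pi\epsilon_0\epsilon_r\mathcal Ca^3)^{-1}\gg1$ and the weak dipole scale $d_w=\sqrt{\gamma/(\mathcal C\Lambda)}$.

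- *Pump.* The reservoir has dipole $d_w\hat z$. Each in-emitter $j$ has the $z$ dipole that makes its coupling to the reservoir equal to $\gamma\sqrt{p_j/2}$.
- *Handover.* The emitters $i=\mathrm{out}(v,\alpha)$ have dipoles $d_w\hat x$ for $\alpha=0$ and $d_w\hat y$ for $\alpha=1$. The $x$ and $y$ dipole components of $j=\mathrm{in}(v+1,\beta)$ are chosen so that $J_{ij}=\gamma\sqrt{p_ip_j}\,s^v_{\alpha\beta}$.
- *Emission.* The two out-emitters are bright, with dipoles of length $\sqrt{2p_i\gamma/\mathcal C}$ along $\hat x$ for $\alpha=0$ and $\hat y$ for $\alpha=1$.

Partners are at most $3a$ apart, so every dipole except the bright ones has magnitude of order $d_w$.

**Initial state.** The reservoirs are excited, and the blocked modes are filled. Each ladder holds one more electron in its first lower level, in $u_0$ for a data qubit and in the superposition with amplitudes $(1,i)/\sqrt2$ for the auxiliary qubit. There is no entanglement between ladders, and the state does not depend on the matrices $O^v$ or the signs $s^v$.

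Each resonant transfer of the excitation now performs the next gate. A reservoir can release its excitation only after the previous photon has left. The emission times are random, but their amplitude does not depend on the qubit values, so they carry no which-path information. Appendix C gives the proof.

## IV. Conclusions and outlook

Composite cascade emitters can approach unit fidelity and efficiency for GHZ states of any size. With engineered ground orbitals, they can emit any state that a quantum circuit prepares, with polynomial overhead and no drive during the emission.

These results concern an idealized model. Like Ref. [9], we assume that the initial state can be prepared, and we omit charging energies and nonradiative loss. Theorem 2 also requires tunable ground-orbital energies, a prescribed electron number in each ladder, and, for general circuits, hybridization between distant emitters.

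The GHZ designs pay for their accuracy with a slow final photon. In the three-photon examples, its lifetime is about $2\times10^4$ times that of the brightest emitter. This matters in the presence of dephasing. If every eigenstate dephases at rate $\gamma_d$, as in Ref. [9], no dephasing jump occurs with probability $e^{-\gamma_dT}$, and the theorems give $\eta\mathcal F\ge e^{-\gamma_dT}(1-\varepsilon)$. Shortening the cascade with a structured photon density of states is therefore a natural next step.

## Appendix A: Evaluation of the emitted state

We write $O^*(\cdot)$ for bounds that hold up to a fixed polynomial in $n$. A matrix with at most $q$ nonzero entries in each row and column has norm at most $q$ times its largest entry. Each matrix that we truncate or divide entry by entry below has $q=\mathrm{poly}(n)$ in the occupation basis of $H_0$.

We use the perturbed-test-operator method from adiabatic elimination [19,20]. Let $W$ and $W'$ be defined by Eq. (3) from any two sets $(K,L_\mu)$ and $(K',L'_\mu)$, and put

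$$\mathcal LX=iK^\dagger X-iXK'+\sum_\mu L_\mu^\dagger XL'_\mu .$$

The Dyson series in the last term gives $W_t^\dagger XW'_t=e^{t\mathcal L}X$. For any differentiable $Z(s)$, integrating the derivative of $e^{(t-s)\mathcal L}Z(s)$ gives

$$\|W_t^\dagger Z(0)W'_t-Z(t)\|\le t\,MM'\sup_{s\le t}\|\dot Z-\mathcal LZ\|\qquad(t\le T).\tag{A1}$$

Here $M$ and $M'$ are the suprema of $\|W_s\|$ and $\|W'_s\|$ on $[0,T]$. They equal 1 for physical models, meaning those with $K=H-i\Gamma/2$.

**Lemma 1.** *For two physical models on the same space,*

$$\|W_T-W'_T\|^2\le2T\|H-H'\|+T\sum_\mu\|L_\mu-L_\mu'\|\,(\|L_\mu\|+\|L'_\mu\|).$$

*Proof.* We have

$$\mathcal L1=i(H-H')+\tfrac12\sum_\mu\big[L_\mu^\dagger(L'_\mu-L_\mu)+(L_\mu-L_\mu')^\dagger L'_\mu\big].$$

Apply Eq. (A1) with $Z=1$, and use $\|W-W'\|^2\le2\|W^\dagger W'-1\|$. ∎

Now consider a physical model with one channel, $\|L\|^2=O^*(\gamma)$, and $H$ diagonal in the occupation basis. Fix an initial basis state $l_0$, a final basis state $f$, and a set $\mathcal T$ of transitions. Let $L'$ keep only the entries of $L$ in $\mathcal T$, and let $K'$ be the diagonal part of $K$. Then

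$$|\Phi\rangle=|f\rangle\langle f|W'_T|l_0\rangle$$

is the sum over the selected paths. Let $p$ be the probability that the classical process with rates $|L_{ml}|^2$ is at $f$ at time $T$, having used only transitions in $\mathcal T$.

**Lemma 2.** *Suppose that any two states with a common decay product differ in energy by at least $\delta$. Let $\zeta=\gamma(1+\gamma T)/\delta$ be smaller than a suitable inverse polynomial in $n$. Then*

$$\|\Psi_T-\Phi\|^2=1-p+O^*(\zeta).$$

*If $\mathcal T$ contains every transition, then also $\big\||f\rangle\langle f|\Psi_T-\Phi\big\|^2=O^*(\zeta)$.*

*Proof.* Let $P(t)$ be the diagonal matrix that solves

$$\dot P_l=-\Gamma_{ll}P_l+\sum_m|L'_{ml}|^2P_m .$$

If $0\le P(0)\le1$, then $0\le P(t)\le1$. For each of the pairs $(W,W')$ and $(W',W')$, the matrix $A=\mathcal LP-\dot P$ has zero diagonal and connects only states with a common decay product. Also $A=O^*(\gamma)$ and $\dot A=O^*(\gamma^2)$.

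Set $Y_{ll'}=iA_{ll'}/(E_l-E_{l'})$ on the nonzero entries of $A$. Then $i[H,Y]=-A$ and $Y=O^*(\gamma/\delta)$. Hence $Z=P+Y$ satisfies $\dot Z-\mathcal LZ=O^*(\gamma^2/\delta)$.

For $P(0)=1$ and the pair $(W',W')$, Eq. (A1) gives $M'^2\le1+(1+M'^2)O^*(\zeta)$, so $M'\le2$. For $P(0)=|f\rangle\langle f|$ we have $P_{l_0}(T)=p$. Equation (A1) then shows that both $\langle\Psi_T|\Phi\rangle$ and $\langle\Phi|\Phi\rangle$ equal $p+O^*(\zeta)$, which proves the first claim.

If $L'=L$, the same argument applies to $(W,W)$. It gives $\|\langle f|\Psi_T\rangle\|^2=p+O^*(\zeta)$, and the second claim follows. ∎

The second claim, with $\delta=B$, justifies the limit used in Sec. III A.

## Appendix B: Dispersive dipole-dipole interaction

We prove Theorem 1. We work in the invariant sector with two electrons on the pair and one on each spectator. Put $J=\max_jJ_j$, $x=J/\Delta$, and $D=J^2/\Delta$.

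**Effective Hamiltonian.** All eigenvalues $E_l^0$ of $H_0$ are multiples of $\Delta$. For a matrix $A$, let $\bar A$ keep the entries with $E^0_l=E^0_m$. Let $\hat A$ have entries $A_{lm}/(E^0_l-E^0_m)$ for unequal energies and zero otherwise. Then $[H_0,\hat A]=A-\bar A$.

The interaction is

$$V=\sum_{j,\tau}\frac{J_j}{\sqrt2}(\sigma_j+\sigma_j^\dagger)(g_1^\dagger e_\tau+e_\tau^\dagger g_1).$$

Its monomials have frequencies $\pm(3j-\tau)\Delta$ and $\pm[2\omega+(3j+\tau)\Delta]$, which are nonzero and all distinct. In particular, $\bar V=0$.

Put $Q=\frac12[\hat V,V]$. The Schrieffer–Wolff unitary [21] $U=e^{\hat Q}e^{\hat V}=1+O^*(x)$ gives

$$UHU^\dagger=H_0+\bar Q+O^*(xD).$$

Because the frequencies are distinct, only products of a monomial with its own adjoint contribute to $\bar Q$. Thus $\bar Q$ is diagonal:

$$\bar Q=\sum_{j,\tau}\Big\{\chi_{j\tau}\big[n_jn_g(1-n_\tau)-(1-n_j)(1-n_g)n_\tau\big]+\chi'_{j\tau}\big[n_j(1-n_g)n_\tau-(1-n_j)n_g(1-n_\tau)\big]\Big\},\tag{B1}$$

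$$\chi_{j\tau}=\frac{J_j^2}{2(\omega_j-\omega_\tau)},\qquad\chi'_{j\tau}=\frac{J_j^2}{2(\omega_j+\omega_\tau)}.$$

Here $n_g$, $n_\tau$, and $n_j$ are the occupations of $g_1$, $e_\tau$, and $e_j$.

The models $(H,L)$ and $(UHU^\dagger,ULU^\dagger)$ are unitarily equivalent. By Lemma 1, replacing $H$ with $H_0+\bar Q$ while keeping $L$ therefore changes $\Psi_T$ by a squared norm of

$$O^*\big[x^2+x(\gamma+D)T\big].\tag{B2}$$

**Line separations.** By Eq. (B1), the lines of branch $\tau$ are

$$\nu_1^\tau=\omega_{-\tau}+\sum_j(\chi'_{j+}+\chi'_{j-}-\chi_{j,-\tau}),\qquad \nu_j^\tau=\omega_j+\chi_{j,-\tau}+\chi'_{j,-\tau},\qquad\nu_2^\tau=\omega_\tau+\sum_j\chi'_{j\tau}.$$

Define $\delta=\min_jJ_j^2/(10j^2\Delta)$. Equation (8) gives $\delta\ge D/\mathrm{poly}(N)$. Since $\omega_j+\omega\ge11j\Delta$, we have, for all signs $\tau$ and $\tau'$,

$$|\nu_j^+-\nu_j^-|\ge\frac{J_j^2}{j^2\Delta}\Big(\frac19-\frac1{120}\Big)\ge\delta,\qquad \chi_{j\tau}-\chi'_{j\tau'}\ge\frac{J_j^2}{j\Delta}\Big(\frac18-\frac1{20}\Big)\ge\delta.$$

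It follows that $\nu_2^\tau-\nu_1^{-\tau}=\sum_j(\chi_{j\tau}-\chi'_{j,-\tau})\ge\delta$. Any other two lines differ by at least $2\Delta-O^*(x^2\Delta)$. For small $x$, all $2N$ lines are therefore separated by at least $\delta$.

Next we check the hypothesis of Lemma 2. Two states with a common decay product differ in $H_0$ energy by at least $2\Delta$, with one exception. The exception is the pair $|g_1e_\tau\rangle$, $|g_2e_\tau\rangle$ with equal spectator occupations. By Eq. (B1), their energies differ by

$$\sum_j\big[n_j(\chi_{j,-\tau}-\chi'_{j\tau})+(1-n_j)(\chi_{j\tau}-\chi'_{j,-\tau})\big]\ge\delta .$$

**Sum over paths.** The emission operator is

$$L=\frac1{\sqrt2}\sum_\tau\big(\sqrt\gamma\,g_1^\dagger+\tau\sqrt{\gamma_2}\,g_2^\dagger\big)e_\tau+\sqrt{\gamma_s}\sum_j\sigma_j .$$

Let $\mathcal T$ consist of the transitions in the three-stage sequence of Sec. III B. Define

$$\lambda_1=\gamma+\gamma_2/2,\qquad\lambda_j=\gamma_s,\qquad\lambda_2=\gamma_2/2,\qquad f_k^\tau(t)=\sqrt{\lambda_k}\,e^{-(\lambda_k/2+i\nu_k^\tau)t}\quad(t>0).$$

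Along these paths, the total decay rate is the sum of $\lambda_k$ over the photons not yet emitted. The energy above the ground state is the corresponding sum of $\nu_k^\tau$. The two branches have equal signs, because $\tau\,g_2^\dagger e_\tau g_1^\dagger e_{-\tau}$ does not depend on $\tau$. Up to a global phase, we obtain

$$\Phi=\sqrt{\frac{\gamma}{2\lambda_1}}\,|\mathrm{ground}\rangle(\Theta_++\Theta_-),\qquad\Theta_\tau=\int d^Nt\,\prod_kf_k^\tau(t_k)\,b^\dagger(t_k)|\mathrm{vac}\rangle,$$

where the integral is over $0<t_1<t_j<t_2<T$ for all $j\ge3$.

On this domain, the classical density of the emission times is $\gamma/\lambda_1\le1$ times that of independent exponential variables with rates $\lambda_k$. Hence

$$1-p\le1-\eta_\infty+Ne^{-\lambda_2T}.\tag{B3}$$

**Reduction to $2N$ modes.** To remove the ordering constraint, consider $N$ uncoupled emitters with frequencies $\nu_k^\tau$ and rates $\lambda_k$ that radiate into one channel. Apply Lemma 2 to this auxiliary model twice. Selecting the three-stage order gives $\Theta_\tau$. Selecting all transitions gives $\prod_kb^\dagger(f_k^\tau1_{[0,T]})|\mathrm{vac}\rangle$. Both selections have probability at least $p$, so the squared distance between these two vectors is at most $4(1-p)+O^*(\zeta)$.

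Let $\tilde f_k^\tau$ be the normalized restriction of $f_k^\tau$ to the bin $|\nu-\nu_k^\tau|<\delta/2$. These bins are disjoint. The Lorentzian and exponential tails give

$$\|\tilde f_k^\tau-f_k^\tau1_{[0,T]}\|\le\xi=O\big(\sqrt{\gamma/\delta}+e^{-\lambda_2T/2}\big).$$

Inner products of the product states are permanents of matrices whose entries differ from the identity by $O(\xi)$. Such a permanent differs from 1 by at most $[1+O(N\xi)]^N-1$. Replacing the truncated packets by $\tilde f_k^\tau$ thus costs a squared norm of $O(N^2\xi)$ when this quantity is small.

**Choice of parameters.** Let $\varepsilon'=c\varepsilon$ for a small absolute constant $c$. Make the following choices in order.

1. Set $\gamma_s=\varepsilon'\gamma/N$ and $\gamma_2=\varepsilon'\gamma_s/\ln N$. Equation (9) gives $1-\eta_\infty\le2\varepsilon'$.
2. Set $T=(2/\lambda_2)\ln(N^2/\varepsilon')$. Equation (B3) gives $1-p\le3\varepsilon'$.
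3. Take $D/\gamma$ polynomially large, so that the terms $O^*(\zeta)$ and $N^2\xi$ are $O(\varepsilon')$.
4. Take $1/x$ polynomially large, so that Eq. (B2) is at most $\varepsilon'$. This fixes $\Delta=D/x^2$ and $J=D/x$, and Eq. (8) then fixes $a$.

Since $\gamma/\lambda_1=1-O(\varepsilon')$, the triangle inequality gives

$$\big\|\Psi_T-|\mathrm{ground}\rangle|\mathrm{GHZ}\rangle\big\|^2=O(\varepsilon')\le\varepsilon$$

up to a global phase. ∎

## Appendix C: Resonant dipole-dipole interaction

We prove Theorem 2. First remove the weak dipoles from the operators $L_\mu$, while keeping them in $V$. By Lemma 1, this costs a squared norm of $O^*(\gamma T/\sqrt\Lambda)$. Below, $L_\mu$ and $\Gamma$ contain only the bright emitters.

**Program subspace.** Let $\mathcal S$ be spanned by two kinds of configurations, with arbitrary qubit labels.

- *During visit $v$*, the visited electron is in an upper mode of $v$. Every other ladder electron is in the lower level reached so far.
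- *Before a pump*, every ladder electron is in the lower level reached so far.

In both cases the blocked modes are full, the idle modes are empty, and exactly the unused reservoirs are excited. Each $\sigma_i$ is bilinear within one ladder or reservoir, so no fermionic signs arise between ladders.

We now find the parts $\bar V$ and $\bar\Gamma$ that conserve $H_0$, as they act on $\mathcal S$. Every lower level lies within $n^2\Delta$ of zero. All transition frequencies are therefore positive multiples of $\Delta$, and no counter-rotating term is resonant.

Consider a product $\sigma_i^\dagger\sigma_j$. On $\mathcal S$, the operator $\sigma_j$ can only discharge a reservoir or move an electron from an upper to a lower mode. Its frequency is then $0$ modulo $3\Delta$. Any component of $\sigma_i^\dagger$ that involves a blocked or idle mode has frequency $\Delta$ or $2\Delta$ modulo $3\Delta$. A resonant term therefore involves neither kind of mode, and $i$ and $j$ must belong to the same pump, handover, or emission.

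The two out-emitters of a visit have $J_{ij}=0$. The two in-emitters of a visit give no resonant term on $\mathcal S$, because one lowers the electron into $u_0$ while the other raises it from $u_1$, or the reverse. A reservoir finds an electron in the lower level of its partners only in the configuration just before its pump.

The only terms left in $\bar V$ are thus the intended pumps and handovers, and their adjoints. On $\mathcal S$, Eq. (10) gives

$$\sigma_{\mathrm{in}(v,\alpha)}=\frac{u_\alpha^\dagger e_{v\alpha}}{\sqrt{2p}},\qquad\sigma_{\mathrm{out}(v,\beta)}=\frac1{\sqrt{2p}}\sum_\alpha O^v_{\beta\alpha}\,u^\dagger_\beta e_{v\alpha}.$$

Here $u$ and $p$ refer to the emitter's own group, and $u_\beta$ is replaced by $u_0$ for an emission. With our choice of dipoles:

- a pump has amplitude $\gamma/2$ times the identity;
- a handover has amplitude $\gamma/2$ times the gate $O^v$ followed by $s^v$;
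- an emission has amplitude $\sqrt\gamma$ times $O^v$ followed by transfer of the qubit to the polarization.

Hence $\bar V$ and the $L_\mu$ preserve $\mathcal S$. On $\mathcal S$, the operator $\bar\Gamma$ is $\gamma$ times the projector onto the visits that end in emission.

**Off-resonant terms.** Let $\iota$ be the inclusion of $\mathcal S$ in the full space. Let $W'$ describe the physical model on $\mathcal S$ with Hamiltonian $H_0+\bar V$ and the restricted operators $L_\mu$. For the pair $(W,W')$,

$$\mathcal L\iota=\big[i(V-\bar V)+\tfrac12(\Gamma-\bar\Gamma)\big]\iota\equiv A .$$

This matrix has norm $O^*(\Lambda\gamma)$ and connects only $H_0$ energies that differ by at least $\Delta$. Set $Y_{lm}=iA_{lm}/(E^0_l-E^0_m)$ on its nonzero entries. Then $Y=O^*(\Lambda\gamma/\Delta)$ and $\mathcal L(\iota+Y)=O^*(\Lambda^2\gamma^2/\Delta)$. Equation (A1) with $Z=\iota+Y$ gives

$$\|W_T\iota-\iota W_T'\|^2=O^*\big[\Lambda\gamma(1+\Lambda\gamma T)/\Delta\big].\tag{C1}$$

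**Solution within $\mathcal S$.** Consider the $\ell$ visits from one pump to the next emission, together with the configuration before that pump. These $\ell+1$ configurations have equal $H_0$ energy. In each of them, undo the gates applied since the pump. Up to a constant energy, $K'$ becomes the identity on the qubits tensored with

$$k=\frac\gamma2\sum_{j=0}^{\ell-1}\big(|j\rangle\langle j+1|+\mathrm{H.c.}\big)-\frac{i\gamma}2|\ell\rangle\langle\ell| .$$

The $N$-photon amplitude is therefore a scalar function of the emission times multiplied by the output of the program. That output is $|\psi\rangle$ in the polarizations, times a fixed state of the emitters.

It remains to bound the duration. The matrix

$$X=\frac1\gamma\Big[2-|\ell\rangle\langle\ell|+i\sum_{j=0}^{\ell-1}\big(|j\rangle\langle j+1|-|j+1\rangle\langle j|\big)\Big]$$

is positive semidefinite by diagonal dominance. Direct multiplication gives $i(kX-Xk^\dagger)=|0\rangle\langle0|$. Integrating the derivative of $\mathrm{Tr}\,(e^{-ikt}Xe^{ik^\dagger t})$ bounds the mean waiting time for the photon:

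$$\int_0^\infty\|e^{-ikt}|0\rangle\|^2\,dt\le\mathrm{Tr}\,X=\frac{2\ell+1}{\gamma}.$$

The mean duration of the whole program is thus at most $(2S+N)/\gamma$.

**Choice of parameters.** Let $\varepsilon'=c\varepsilon$ for a small absolute constant $c$, and set $T=(2S+N)/(\varepsilon'\gamma)$. By Markov's inequality, the model $W'$ has emitted all $N$ photons by time $T$ with probability at least $1-\varepsilon'$. It therefore satisfies Eq. (4) with error $2\varepsilon'$.

Choose $\Lambda$ polynomially large, so that removing the weak dipoles costs at most $\varepsilon'$. Then choose $\Delta/\gamma$ polynomially large, so that Eq. (C1) is at most $\varepsilon'$. The triangle inequality gives a total error of $O(\varepsilon')\le\varepsilon$. ∎
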